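\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\tr}{\operatorname{tr}}

\title{On Sidorenko's conjecture for spherical graphons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The determinantal form of Sidorenko's conjecture, posed by Szegedy and proved by Csikv\'ari and Szegedy, says that rotation invariant graphons on the unit sphere of $\mathbb R^n$ satisfy Sidorenko's inequality on the exponential scale as $n\to\infty$. We prove inequalities in finite dimension. For every bipartite graph and large $n$, all such graphons satisfy Sidorenko's inequality up to a factor $1-\ee^{-cn}$. No factor is lost if the edge density $p$ is at least $\ee^{-cn}$, or if the graphon is defined by at most $cn$ intervals of scalar products. We also show that a graph satisfies the inequality throughout a range $n\geq C\ln(2/p)$ if and only if it is a forest or has even girth.
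\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a graph on $k$ vertices and let $x\in(-1,1)$. Write $\Psi(G,x)$ for the set of positive definite $V\times V$ matrices with $1$ on the diagonal and $x$ at the edges, and $\tau(G,x)$ for the largest determinant in this set. Szegedy \cite{Sz} conjectured that
\begin{equation}\label{det}
\tau(G,x)\geq(1-x^2)^{|E|}
\end{equation}
if $G$ is bipartite or $x\geq0$. He proved this for Sidorenko graphs and for sufficiently dense bipartite graphs. Csikv\'ari and Szegedy \cite{CS} then proved the whole conjecture.

Inequality (\ref{det}) is a limit of inequalities on the unit spheres $S_{n-1}\subset\mathbb R^n$. A {\bf spherical graphon} is a function $W(u,v)=w(\langle u,v\rangle)$ on $S_{n-1}\times S_{n-1}$, where the {\bf profile} $w:[-1,1]\to[0,1]$ is Borel measurable. For independent uniform points $v_i\in S_{n-1}$ put
$$t(G,W)=\mathbb E\prod_{ij\in E}W(v_i,v_j),\qquad p=t(K_2,W).$$
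Sidorenko's inequality \cite{Sid} is
\begin{equation}\label{sid}
t(G,W)\geq p^{|E|}.
\end{equation}
The proof of \cite[Theorem 1.4]{Sz} assumes (\ref{sid}), applies it to $w=1_{[x-\epsilon,x+\epsilon]}$, takes $n$-th roots, and lets $n\to\infty$ and $\epsilon\to0$. Factors $\ee^{o(n)}$ disappear in this limit, so (\ref{det}) does not give back (\ref{sid}) in any dimension. Moreover, a recent preprint \cite{O} gives a bipartite counterexample to (\ref{sid}) for general graphons. Our main result replaces the limit by estimates in finite dimension, for all bipartite graphs.

\begin{theorem}\label{thm1}
For every bipartite graph $G$ there is $c>0$ such that, if $n\geq1/c$, every spherical graphon $W$ on $S_{n-1}$ satisfies
$$t(G,W)\geq(1-\ee^{-cn})\,p^{|E|}.$$
The exact inequality (\ref{sid}) holds in each of the following cases:
\begin{enumerate}
\item[(a)] $p\geq\ee^{-cn}$;
\item[(b)] $w=1_A$, where $A$ is a union of at most $cn$ intervals;
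\item[(c)] for some $1\leq j\leq n$, the eigenvalue of $W$ on the spherical harmonics of degree $j$ has absolute value at least $\ee^{-cn}p$.
\end{enumerate}
Furthermore, for every fixed profile $w$, (\ref{sid}) holds for all sufficiently large $n$.
\end{theorem}

The Gram matrix of $k$ independent uniform points of $S_{n-1}$ has density $c_{k,n}\det(M)^{(n-k-1)/2}$ on the positive definite matrices with unit diagonal, where $c_{k,n}\sim(n/2\pi)^{k(k-1)/4}$ \cite[Theorem 2.1 and Lemma 2.3]{Sz}. Shrinking an interval in (b) to a point gives the following strengthening of (\ref{det}).

\begin{corollary}\label{cor}
If $G$ is bipartite and $n\geq n_0(G)$, then for all $x\in(-1,1)$
$$c_{k,n}\int_{\Psi(G,x)}\det(M)^{(n-k-1)/2}\,dM\geq\Bigl(c_{2,n}(1-x^2)^{(n-3)/2}\Bigr)^{|E|},$$
where $dM$ is Lebesgue measure on the entries at the non-edges.
\end{corollary}

Raising this to the power $2/n$ and letting $n\to\infty$ gives (\ref{det}). At $x=0$, where (\ref{det}) is trivial, the corollary concerns the orthogonality graph studied in \cite{KLS}.

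In the range (a) we can determine all graphs for which (\ref{sid}) holds.

\begin{theorem}\label{thm2}
The following are equivalent for a graph $G$.
\begin{enumerate}
\item[(i)] There is $C>0$ such that (\ref{sid}) holds for all spherical graphons with $n\geq C\ln(2/p)$.
\item[(ii)] $G$ is a forest or has even girth.
\end{enumerate}
If the girth is even, $C$ can be chosen so that equality holds in this range only when $W$ is constant almost everywhere.
\end{theorem}

For non-bipartite graphs the range is optimal up to the value of $C$. Indeed, let $G$ contain a cycle of odd length $\ell$ and let $w=1_{[-1,-\cos(\pi/2\ell)]}$. Each edge then joins a point to one within angle $\pi/2\ell$ of its antipode. Hence $t(G,W)=0$, while $\ln(2/p)=O(n)$.

The case $x>0$ of (\ref{det}) also has a finite dimensional form, for girth of either parity.

\begin{theorem}\label{thm3}
If $G$ has girth $g<\infty$, there is $C>0$ such that (\ref{sid}) holds whenever $n\geq C$ and $w$ vanishes outside $[Cn^{-1/g},1]$.
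\end{theorem}

Besides \cite{Sz,CS}, the closest earlier results are the local theorems of Lov\'asz \cite{L}, for bipartite graphs, and of Fox and Wei \cite{FW}, who showed that (ii) characterizes the locally Sidorenko graphs. There $W/p$ is bounded by a constant and is close to $1$ in cut norm. Here it may be exponentially large, or larger. Signed subgraph counts for spherical caps are estimated in \cite{BB}.

Our proof shows that in a counterexample to (\ref{sid}) the scalar product along an edge must be distributed, to exponential accuracy, like that of two independent points. This is done by an induction on the accuracy in section \ref{boot}. We then use Lov\'asz's expansion into signed subgraph densities. The deletion and contraction method of \cite{CS} is an ingredient, so we do not claim an independent proof of (\ref{det}).

We have not removed the factor $1-\ee^{-cn}$ for the graphons that satisfy none of (a), (b), (c). Thus the following remains open.

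\begin{conjecture}
If $G$ is bipartite and $n\geq n_0(G)$, then (\ref{sid}) holds for every spherical graphon on $S_{n-1}$.
\end{conjecture}

\section{A local limit theorem on the sphere}

Spherical graphons have constant degree, so forests give equality in (\ref{sid}). From now on $G$ has girth $g<\infty$, $p>0$, and $n$ is large in terms of $G$. The positive constants $C,c$, and those implied by $O(\cdot)$, depend only on $G$ and may change from line to line. We identify subgraphs with their edge sets and write $\mathcal C$ for the set of $g$-cycles of $G$.

Let $m$ be the law of the scalar product of two independent uniform points. Its density $c_{2,n}(1-z^2)^{(n-3)/2}$ is at least $\ee^{-nz^2}$ for $|z|\leq1/2$. We use the standard bounds
\begin{equation}\label{mb}
m(|z|\geq s)\leq2\ee^{-ns^2/2},\qquad 0\leq\int z^l\,dm\leq(l/n)^{l/2}.
\end{equation}

For $J\subseteq E$ let $\rho_J$ be the density of $(\langle v_i,v_j\rangle)_{ij\in J}$ with respect to $m^J$. Let $M(z,s)$ be the symmetric matrix with unit diagonal, with entries $z=(z_e)$ on $J$, and with entries $s\in\mathbb R^q$ on the other $q=\binom k2-|J|$ pairs. Then
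\begin{equation}\label{rho}
\rho_J(z)=\frac{c_{k,n}}{c_{2,n}^{|J|}}\prod_{e\in J}(1-z_e^2)^{-(n-3)/2}\int\det M(z,s)^{(n-k-1)/2}\,ds,
\end{equation}
where we integrate over those $s$ for which the matrix is positive definite. The constant in front is asymptotic to $(n/2\pi)^{q/2}$. The function $\rho_J$ is continuous on $(-1,1)^J$, equals $\int\rho_E\,dm^{E\setminus J}$, and is identically $1$ if $J$ is a forest. Write $\|z\|=\max|z_e|$, and for small real $z$ put
$$\varphi_J(z)=\frac12\Bigl(\max_s\ln\det M(z,s)-\sum_{e\in J}\ln(1-z_e^2)\Bigr),$$
the maximum being over the same $s$.

\begin{lemma}\label{laplace}
There is $\eta>0$ such that every $\varphi_J$ extends holomorphically to the complex polydisc $\|z\|\leq2\eta$, and the following hold there.
\begin{enumerate}
\item[(i)] For real $z$ we have $\rho_J(z)=(1+O(\|z\|)+o(1))\ee^{n\varphi_J(z)}$ uniformly as $n\to\infty$, and $\rho_J(z)\geq\ee^{n\varphi_J(z)}/2$.
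\item[(ii)] There is a holomorphic function $\tilde\rho$ with $|\tilde\rho|\leq C|\ee^{n\varphi_E}|$ such that $\rho_E=(1+O(\ee^{-cn}))\tilde\rho$ at real points.
\item[(iii)] Given that the scalar products on $J$ equal $z$, the probability that some other pair has scalar product exceeding $C\|z\|^2+h$ in absolute value is at most $C\ee^{-cnh^2}$, for all $h>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Near the origin, $L=\ln\det M(z,s)$ equals $-\sum z_e^2-\sum s_e^2$ plus terms of degree at least three. By the implicit function theorem, $\partial_sL=0$ has a holomorphic solution $s^*(z)=O(\|z\|^2)$. For real $z$ it is real, and it is the maximizer by concavity. This extends $\varphi_J$. For small real $\sigma$ and small complex $z$,
$$R(z,\sigma):=L(z,s^*(z)+\sigma)-L(z,s^*(z))=-(1+O(\|z\|+|\sigma|))|\sigma|^2,$$
where $|\sigma|$ is the Euclidean norm. So $\operatorname{Re}R\leq-|\sigma|^2/2$ on a fixed ball $|\sigma|\leq\eta_1$ if $\eta$ is small. For real $z$ the domain of integration is bounded and convex, so concavity gives $R\leq-c|\sigma|^2$ on all of it. Formula (\ref{rho}) becomes
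$$\rho_J(z)=a(z)\ee^{n\varphi_J(z)}\frac{c_{k,n}}{c_{2,n}^{|J|}}\int\ee^{(n-k-1)R(z,\sigma)/2}\,d\sigma,$$
where $a(z)=\ee^{-(k+1)L(z,s^*(z))/2}\prod(1-z_e^2)^{3/2}=1+O(\|z\|^2)$. Comparison with Gaussian integrals on $|\sigma|\leq n^{-1/3}$ and on its complement gives (i). The range $|\sigma|>h$ carries a fraction at most $C\ee^{-cnh^2}$ of the integral, which gives (iii). For (ii), define $\tilde\rho$ by the same formula with the integral restricted to $|\sigma|\leq\eta_1$.
\end{proof}

We will twice use the elementary inequality
\begin{equation}\label{dual}
\ln\det M\leq-\ln\det B+\tr(BM)-k
\end{equation}
for positive definite $k\times k$ matrices. The next proof rests on the known connection between Gaussian fields and non-backtracking walks; compare the use of the Ihara zeta function in \cite{CS}.

\begin{lemma}\label{taylor}
$\displaystyle\varphi_J(z)=\sum_{Z\in\mathcal C,\,Z\subseteq J}\ \prod_{e\in Z}z_e+O(\|z\|^{g+1})$ on the polydisc.
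\end{lemma}

\begin{proof}
This is a statement about Taylor coefficients, so let $z$ be small and real. For $e\in J$ let $M_e$ and $I_e$ be the $2\times2$ blocks of $M(z,s)$ and $I$ at $e$. Put $K=I+\sum_{e\in J}(M_e^{-1}-I_e)$, with the blocks padded by zeros. Then $\tr(KM(z,s))=k$ for all $s$.

Let $N_{il}$ be the sum of the weights $\prod z_e$ of the non-backtracking walks in $J$ from $i$ to $l$. Let $N_{i\to j,l}$ be the part with first step $ij$. From $N_{i\to j,l}=z_{ij}(N_{jl}-N_{j\to i,l})$ and the same identity with $i,j$ exchanged,
$$N_{i\to j,l}=\frac{z_{ij}N_{jl}-z_{ij}^2N_{il}}{1-z_{ij}^2}.$$
Substitution in $N_{il}=I_{il}+\sum_jN_{i\to j,l}$ gives $KN=I$. By the girth assumption, $N_{ii}=1+O(\|z\|^g)$ and $N_{ij}=z_e+\pi_e+O(\|z\|^g)$ for $e=ij\in J$. Here $\pi_e$ is the total weight of the paths of length $g-1$ from $i$ to $j$.

Reset the diagonal of $N$ to $1$ and its entries on $J$ to $z$, and call the result $M$. Then $M-N=O(\|z\|^{g-1})$ and $\tr(K(M-N))=0$. Hence $\ln\det M=-\ln\det K+O(\|z\|^{2g-2})$. By (\ref{dual}), no completion has a logarithmic determinant larger than $-\ln\det K$. As $2g-2\geq g+1$, we get $2\varphi_J=\psi+O(\|z\|^{g+1})$ with $\psi=-\ln\det K+\sum_e\ln\det M_e^{-1}$. Finally $\psi(0)=0$ and, with $N_e$ the block of $N$ at $e$,
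$$\partial_e\psi=-\tr\bigl((N_e-M_e)\,\partial_eM_e^{-1}\bigr)=2\pi_e+O(\|z\|^g).$$
Integration gives the lemma.
\end{proof}

We decrease $\eta$ so that, for $0<x\leq\eta$, we have $\varphi_E\geq x^g/2$ on $[x,2x]^E$, and also on $[-2x,-x]^E$ if $g$ is even.

\section{Tail estimates and the proof of theorem \ref{thm3}}

We need (\ref{det}) with strict inequality. The method of proof is that of Csikv\'ari and Szegedy \cite{CS}.

\begin{lemma}\label{strict}
Let $0<x<1$. Then (\ref{det}) holds for every graph, and it is strict for graphs containing a cycle.
\end{lemma}

\begin{proof}
We use induction on the number of edges, the edgeless case being trivial. Let $\Sigma$ be the maximizer in $\Psi(G,x)$. By stationarity $B=\Sigma^{-1}$ vanishes at the non-edges. If $i$ is not isolated, then $B_{ii}\geq(1-x^2)^{-1}>1$ and $B_{ii}+x\sum_{j\neq i}B_{ij}=1$. So some edge $e=ij$ has $B_{ij}=-\theta x/(1-x^2)$ with $\theta>0$.

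For $0\leq s\leq1$ let $B_s=B+s(I_e-\Sigma_e^{-1})$. Its Schur complement on $\{i,j\}$ is $(1-s)\Sigma_e^{-1}+sI_e$. Thus $B_s$ is positive definite, and
$$\det B_s=(1-s^2x^2)\det B,\qquad\tr(B_s\Sigma)=k.$$
If $\theta<1$, then $B_\theta$ vanishes at $e$, and (\ref{dual}) gives $\tau(G,x)\geq(1-\theta^2x^2)\tau(G-e,x)$. By induction (\ref{det}) holds strictly.

If $\theta\geq1$, let $G/e$ be the simple graph obtained by contracting $e$. In the quadratic form of $B_1$ put $X_i=X_j=X$ and subtract $X^2$. The resulting matrix $B'$ vanishes at the non-edges of $G/e$ and has Schur complement $1$ at the new vertex. So it is positive definite and $\det B'=\det B_1$. For $M'\in\Psi(G/e,x)$,
$$\tr(B'M')=k-1+2(1-x)(B_1)_{ij}\leq k-1.$$
Now (\ref{dual}) gives $\tau(G,x)\geq(1-x^2)\tau(G/e,x)$, and (\ref{det}) follows. If $G$ has a cycle, then either $G/e$ has a cycle, or $e$ lies in a triangle and $G/e$ has at most $|E|-2$ edges. In both cases the inequality is strict.
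\end{proof}

For a spherical graphon $W$ define the probability measure $\nu=(w/p)\,m$, and put
$$T=\frac{t(G,W)}{p^{|E|}}=\int\rho_E\,d\nu^E.$$

\begin{lemma}\label{tails}
If $T\leq1$, then $\nu(z\geq x)\leq C\ee^{-cnx^g}$ for all $x\geq0$. If in addition $G$ is bipartite, or $g$ is even and $p\geq\ee^{-\eta^2n/4}$, then
\begin{equation}\label{tail}
\nu(|z|\geq x)\leq C\ee^{-cnx^g}\qquad(x\geq0).
\end{equation}
\end{lemma}

\begin{proof}
Every interval $I$ satisfies $\nu(I)^{|E|}\inf_{I^E}\rho_E\leq1$. We use this in three ranges.

First let $I=[1-(1+\frac1{2k})s,1-s]$ with $0<s\leq1/4$. The density $\rho_E$ factors over the components of $G$, and trees contribute $1$. Consider a component with $k'$ vertices and at least $k'$ edges. A symmetric $k'\times k'$ matrix with unit diagonal and other entries in $I$ dominates $(1-s)\mathbf1\mathbf1^T+(s/2)\mathrm{Id}$. Its determinant is therefore at least $(s/2)^{k'-1}$. Also $1-z^2\leq4s$ on $I$. By (\ref{rho}), the factor of this component on $I^E$ is at least
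$$\tfrac12(s/2k)^{k^2}(8^ks)^{-(n-3)/2}\geq s^{-n/4},$$
provided $s\leq s_0$ for a small constant $s_0$. So $\nu(I)\leq s^{n/(4|E|)}$. Since $\nu$ has no atoms, summing over $s=s_0(1+\frac1{2k})^{-j}$ gives $\nu([1-s_0,1])\leq C\ee^{-cn}$.

Next let $x\in[\eta,1-s_0]$. Restrict the integral (\ref{rho}) to a small neighbourhood of the maximizer in $\Psi(G,x)$. By lemma \ref{strict} and continuity, there are an open interval $I\ni x$ and $c_x>0$ with $\rho_E\geq\ee^{c_xn}$ on $I^E$ for large $n$. By compactness $\nu([\eta,1-s_0])\leq C\ee^{-cn}$.

Finally, for $0<x\leq\eta$, lemma \ref{laplace}(i) gives $\nu([x,2x])\leq2\ee^{-nx^g/(2|E|)}$. A dyadic sum proves the first claim when $nx^g\geq1$, and otherwise the claim is trivial.

If $G$ is bipartite, reflecting the vectors of one colour class shows that $\rho_E(-z)=\rho_E(z)$, and (\ref{tail}) follows. If $g$ is even, the third estimate also holds for $[-2x,-x]$. If moreover $p\geq\ee^{-\eta^2n/4}$, then $\nu(|z|\geq\eta)\leq2\ee^{-\eta^2n/4}$ by (\ref{mb}), and again (\ref{tail}) follows.
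\end{proof}

\begin{proof}[Proof of theorem \ref{thm3}]
If $T\leq1$, then lemma \ref{tails} gives $\nu(z\geq C'n^{-1/g})<1$ for a large constant $C'$. So $w$ does not vanish outside $[C'n^{-1/g},1]$.
\end{proof}

\section{A bootstrap for the moments}\label{boot}

We recall some standard facts on spherical harmonics (see \cite{DX}). Let $P_j$ be the Gegenbauer polynomial of degree $j$ for $S_{n-1}$, normalized by $P_j(1)=1$. Then $|P_j|\leq1$ on $[-1,1]$. A bounded kernel $h(\langle u,v\rangle)$ has eigenvalue $\int hP_j\,dm$ on the harmonics of degree $j$. These form a space of dimension
$$d_j=\binom{n+j-1}{n-1}-\binom{n+j-3}{n-1},$$
which increases with $j$. The polynomials $\sqrt{d_j}P_j$ are orthonormal in $L^2(m)$. If $\zeta$ has density $c_{2,n-1}(1-\zeta^2)^{(n-4)/2}$, then
\begin{equation}\label{lap}
P_j(z)=\mathbb E\bigl(z+\mathrm i\zeta\sqrt{1-z^2}\bigr)^j.
\end{equation}
By Rodrigues' formula, $\int z^lP_j\,dm$ vanishes unless $l-j=2i$ with an integer $i\geq0$, and then
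\begin{equation}\label{rod}
\int z^lP_j\,dm=\frac{l!}{2^i\,i!\;n(n+2)\cdots(n+l+j-2)}\leq(l/n)^{(l+j)/2}.
\end{equation}

Let $\Omega=[-1,1]\cup\{z\in\mathbb C:|z|\leq1/20\}$. The following is the main step of the paper.

\begin{proposition}\label{main}
Let $g$ be even. There is $\gamma=\gamma(G)>0$ such that, for large $n$, if $T\leq1$ and (\ref{tail}) holds, then $T\geq1-\ee^{-\gamma n}$ and every polynomial $h$ satisfies
\begin{equation}\label{poly}
\Bigl|\int h\,d(\nu-m)\Bigr|\leq\ee^{-\gamma n}\max_\Omega|h|.
\end{equation}
In particular $|\int P_j\,d\nu|\leq2\ee^{-\gamma n}$ for $1\leq j\leq n$.
\end{proposition}

\begin{proof}
Put $\epsilon=1/(12g)$. We choose, in this order, a large integer $D$, a small $\delta>0$, a large integer $\Lambda_0$ and a small $c_1>0$. Each depends only on $G$ and on the previous ones. The constants $C,c$ below do not depend on these choices. We prove by induction that for all integers $\Lambda_0\leq\Lambda\leq c_1n$,
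\begin{equation}\label{ind}
\Bigl|\int z^l\,d(\nu-m)\Bigr|\leq\ee^{-\Lambda}(\Lambda/n)^{l/g}\qquad(1\leq l\leq\delta\Lambda).
\end{equation}

\medskip\noindent{\bf The base case.}
Suppose that (\ref{ind}) fails for $\Lambda_0$ along a sequence of measures satisfying the hypotheses, with $n\to\infty$. By (\ref{tail}), along a subsequence the laws of $n^{1/g}z$ converge, weakly and in all moments, to a probability measure $\nu_\infty$. By lemmas \ref{laplace} and \ref{taylor}, $\rho_E(n^{-1/g}y)$ converges locally uniformly to $\ee^{X(y)}$, where $X(y)=\sum_{Z\in\mathcal C}\prod_{e\in Z}y_e$. Hence $\int\ee^X\,d\nu_\infty^E\leq1$. On the other hand
$$\int X\,d\nu_\infty^E=|\mathcal C|\Bigl(\int y\,d\nu_\infty\Bigr)^g\geq0.$$
Since $\ee^X>1+X$ for $X\neq0$, the polynomial $X$ vanishes on the support of $\nu_\infty^E$. Evaluating it at constant vectors shows that $\nu_\infty$ is concentrated at $0$. Thus $n^{l/g}\int z^l\,d\nu\to0$ for each $l\geq1$. The same holds for $m$ by (\ref{mb}), and we have a contradiction.

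\medskip
Now assume (\ref{ind}) for some $\Lambda_0\leq\Lambda\leq c_1n$. Put
$$r=(\Lambda/n)^{1/g},\quad y=z/r,\quad b=\delta\ee^{-2/\delta},\quad\omega=\ee^{-(1-\epsilon)\Lambda},\quad\xi=\ee^{-(g+2)\Lambda}.$$
Let $\alpha$ and $m_0$ be the restrictions of $\nu$ and $m$ to $|y|\leq b$. Let $\beta$ be the restriction of $\nu$ to $b<|y|\leq D$. Put $u=\alpha-m_0$ and $\nu'=\alpha+\beta$.

\medskip\noindent{\bf Step 1: estimates in one variable.}
By (\ref{tail}) we have $\nu(|y|\geq s)\leq C\ee^{-c\Lambda s^g}$. By (\ref{mb}) we have $m(|y|\geq s)\leq2\ee^{-nr^2s^2/2}$, and $nr^2\geq\Lambda/\sqrt{c_1}$ because $g\geq4$. Sum over intervals of length $1$ and $b$, respectively. For large $D$ and small $c_1$ this gives
\begin{equation}\label{far}
\int_{|y|>D}|y|^l\,d\nu\leq\xi,\qquad\int_{|y|>b}|y|^l\,dm\leq\xi\qquad(0\leq l\leq\Lambda).
\end{equation}
We claim that, for every $h$ holomorphic on the disc $|y|\leq\delta$,
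\begin{equation}\label{one}
\nu(|y|>b)\leq\omega,\qquad\Bigl|\int h\,du\Bigr|\leq\omega\max_{|y|\leq\delta}|h|.
\end{equation}
For even $l\in[\delta^2\Lambda,\delta\Lambda]$ we have $\int y^l\,dm\leq c_1^{l/4}\leq\ee^{-\Lambda}$, and so $\int y^l\,d\nu\leq2\ee^{-\Lambda}$ by (\ref{ind}). Taking such an $l$ below $2\delta^2\Lambda$ gives
$$\nu(|y|>b)\leq2b^{-l}\ee^{-\Lambda}\leq2\ee^{-(1-5\delta)\Lambda}.$$
Let $L$ be the largest even integer not exceeding $\delta\Lambda$, so $L\geq\delta\Lambda/2$. For $0\leq l\leq L$ we have $|y|^l\leq1+y^L$. Together with (\ref{ind}) and (\ref{far}), this gives $|\int y^l\,du|\leq6\ee^{-(1-5\delta)\Lambda}$. If $|h|\leq1$ on the disc, its $l$-th Taylor coefficient is at most $\delta^{-l}$ in absolute value. Since $u$ has total variation at most $2$,
$$\Bigl|\int h\,du\Bigr|\leq12\,\delta^{-\delta\Lambda}\ee^{-(1-5\delta)\Lambda}+2\sum_{l>L}\ee^{-2l/\delta}.$$
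The last sum is at most $\ee^{-\Lambda}$. So (\ref{one}) holds for small $\delta$ and large $\Lambda_0$.

\medskip\noindent{\bf Step 2: a truncated expansion.}
For disjoint $F,H\subseteq E$ with $|F|\leq g$ let
$$I(F,H)=\int\rho_E\,d\beta^F\,du^H\,dm_0^{E\setminus(F\cup H)}.$$
We have $T\geq\int\rho_E\,d(\alpha+\beta)^E$. The terms with more than $g$ factors $\beta$ may be very large, but they are nonnegative and we discard them. Substituting $\alpha=m_0+u$ in the others gives
\begin{equation}\label{trunc}
T\geq\sum_{F,H}I(F,H).
\end{equation}
Each $F$ is a forest or a $g$-cycle. Let $z_e$ be real with $|z_e|\leq Dr$ for $e\in F$, and complex with $|z_e|\leq\delta r$ for $e\notin F$. For small $c_1$ this point lies in the polydisc of lemma \ref{laplace}. Every $g$-cycle other than $F$ has an edge outside $F$, so lemma \ref{taylor} gives
$$n|\varphi_E(z)-\varphi_F(z_F)|\leq C\Lambda(\delta D^{g-1}+D^{g+1}r)\leq\epsilon\Lambda.$$
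By lemma \ref{laplace}(i) and (ii), $|\tilde\rho(z)|\leq C\ee^{\epsilon\Lambda}\rho_F(z_F)$. Replace $\rho_E$ by $\tilde\rho$ in $I(F,H)$ and apply (\ref{one}) successively to the variables in $H$. The replacement has relative error $O(\ee^{-cn})$ at each point, and $\ee^{-cn}\leq\omega^{|E|}$ for small $c_1$. We obtain
\begin{equation}\label{ifh}
|I(F,H)|\leq C\ee^{\epsilon\Lambda}\omega^{|H|}\int\rho_F\,d\beta^F.
\end{equation}
The last integral is at most $\omega^{|F|}$ if $F$ is a forest. It has the same value $\Theta$ for all $F\in\mathcal C$. Since $(g+2)\epsilon\leq1/8$,
\begin{equation}\label{high}
\sum_{|F|+|H|>g}|I(F,H)|\leq C\ee^{-7\Lambda/8}(\Theta+\ee^{-g\Lambda}).
\end{equation}

\medskip\noindent{\bf Step 3: the terms with at most $g$ edges.}
Put
$$\lambda_j=\int P_j\,d\nu',\qquad\Gamma=\sum_{j\geq1}d_j\lambda_j^g\geq0.$$
The sum is finite because $\nu'$ has bounded density with respect to $m$. By (\ref{far}), $1-\xi\leq\lambda_0\leq1$. For small $c_1$, lemma \ref{laplace}(iii) with $h=br/2$ shows that
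\begin{equation}\label{marg}
\int\rho_E\,dm_0^{E\setminus J}=(1+O(\xi))\rho_J(z_J)\qquad\text{if }\|z_J\|\leq Dr.
\end{equation}
Let $Q(J)=\int\rho_E\,d(\nu')^J\,dm_0^{E\setminus J}$. By (\ref{marg}), $Q(J)=1+O(\xi)$ if $J$ is a forest. The density of a $g$-cycle in a kernel is the trace of its $g$-th power, so $Q(J)=(1+O(\xi))(1+\Gamma)$ if $J\in\mathcal C$. Since $\beta+u=\nu'-m_0$, for $|J|\leq g$ we have
$$\sum_{F\subseteq J}I(F,J\setminus F)=\sum_{J'\subseteq J}(-1)^{|J\setminus J'|}Q(J')=
\begin{cases}1+O(\xi),&J=\emptyset,\\ \Gamma+O(\xi(1+\Gamma)),&J\in\mathcal C,\\ O(\xi),&\text{otherwise.}\end{cases}$$
Take $J\in\mathcal C$. The term $F=J$ on the left is $(1+O(\xi))\Theta$ by (\ref{marg}). The other terms are $O(\ee^{-(g-1/8)\Lambda})$ by (\ref{ifh}). Therefore $\Theta\leq C(\Gamma+\ee^{-(g-1/8)\Lambda})$. Now (\ref{trunc}) and (\ref{high}) give, for large $\Lambda_0$,
\begin{equation}\label{gain}
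T\geq1+(|\mathcal C|-C\ee^{-7\Lambda/8})\Gamma-C\ee^{-(g+3/4)\Lambda}\geq1+\frac\Gamma2-\ee^{-(g+1/2)\Lambda}.
\end{equation}
As $T\leq1$, it follows that $\Gamma\leq2\ee^{-(g+1/2)\Lambda}$.

\medskip\noindent{\bf Step 4: back to the moments.}
Let $1\leq l\leq\delta(\Lambda+1)$, so that $l\leq\ee^{-3g}\Lambda$ for small $\delta$. For $1\leq j\leq l$ we have $|\lambda_j|\leq(\Gamma/d_j)^{1/g}$ and $d_j\leq(2n)^j/j!\leq\ee^{2l}(n/l)^j$. Expanding $z^l$ in the $P_j$ and using (\ref{rod}),
\begin{align*}
\Bigl|\int z^l\,d(\nu'-\lambda_0m)\Bigr|&\leq\Gamma^{1/g}\sum_{j=1}^l(l/n)^{(l+j)/2}d_j^{1-1/g}\\
&\leq\Gamma^{1/g}\ee^{3l}(l/n)^{l/g}\leq\Gamma^{1/g}r^l.
\end{align*}
By (\ref{far}) and $0\leq\int y^l\,dm\leq1$,
$$\Bigl|\int y^l\,d(\nu-m)\Bigr|\leq2\ee^{-(1+1/(2g))\Lambda}+2\xi\leq\ee^{-\Lambda-1}.$$
This implies (\ref{ind}) for $\Lambda+1$ and completes the induction.

\medskip
Take $\Lambda=\lfloor c_1n\rfloor$ and $\gamma=c_1/2$. The bound on $T$ follows from (\ref{gain}). We have $\nu-m=u+(\nu-\alpha)-(m-m_0)$ and $\delta r\leq1/20$. So (\ref{far}) and (\ref{one}) bound the left side of (\ref{poly}) by $3\omega\max_\Omega|h|$, and $3\omega\leq\ee^{-\gamma n}$.

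Finally let $|z|\leq1/20$ and $j\leq n$. The base of the power in (\ref{lap}) has modulus at most $1$ if $|\zeta|\leq1/2$, and at most $\ee^{1/10}$ always. Thus $|P_j(z)|\leq1+2\ee^{n/10-(n-1)/8}\leq2$, which gives the last assertion.
\end{proof}

\section{Signed kernels and the proofs of theorems \ref{thm1} and \ref{thm2}}

Proposition \ref{main} leaves only exponentially quasirandom graphons to consider. We show that for them the shortest cycles dominate all other signed subgraph densities. For complete bipartite subgraphs we will need the following estimate.

\begin{lemma}\label{geg}
Fix $0<\epsilon\leq1$. For large $n$, if $z\in[-1,1]$ and $j\sqrt{1-z^2}\geq\epsilon n$, then $|P_j(z)|\leq\ee^{-\epsilon^2n/100}$.
\end{lemma}

\begin{proof}
By parity assume $z\geq0$. Put $s=\sqrt{1-z^2}$ and $\kappa=\epsilon/8$. In (\ref{lap}) move the path of integration to $\zeta=a+\mathrm i\kappa(1-a^2)$, where $-1\leq a\leq1$. On this path $|d\zeta|\leq2\,da$ and $|1-\zeta^2|\leq(1+2\kappa^2)(1-a^2)$. Also
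$$|z+\mathrm is\zeta|^2\leq1-(1-a^2)s\bigl((1-\kappa^2)s+2\kappa z\bigr)\leq1-\kappa s(1-a^2).$$
Treat $a^2\leq1/2$ and $a^2>1/2$ separately, using (\ref{mb}) in dimension $n-1$ for the latter. We get
$$|P_j(z)|\leq2\ee^{\kappa^2n}\bigl(\ee^{-\kappa\epsilon n/4}+2\ee^{-(n-1)/4}\bigr)\leq3\ee^{-\epsilon^2n/64}.\qedhere$$
\end{proof}

Except for the case of complete bipartite graphs, which uses the sphere, the next lemma is a variant of the main lemma of Lov\'asz \cite{L}; see also \cite{FW}.

\begin{lemma}\label{signed}
Let $g$ be even. For every $\gamma_1>0$ there is $\gamma_2>0$ such that the following holds for large $n$. Let $U$ be a rotation invariant kernel on $S_{n-1}$ with values in $[-1,1]$, mean zero, and operator norm $\lambda\leq\ee^{-\gamma_1n}$. If $\emptyset\neq H\subseteq E$ and $H\notin\mathcal C$, then $|t(H,U)|\leq\ee^{-\gamma_2n}\,t(C_g,U)$.
\end{lemma}

\begin{proof}
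Write $\|\cdot\|_q$ for the Schatten norms, and $\Delta=t(C_g,U)=\|U\|_g^g$. Then $\Delta\leq\lambda^{g-2}\|U\|_2^2\leq\lambda^2$. It suffices to treat connected $H$, since a disconnected $H$ then has $|t(H,U)|\leq\Delta^2\leq\lambda^2\Delta$. If $H$ has a vertex of degree one, then $t(H,U)=0$. So assume that all degrees are at least two.

Suppose first that $H$ has an induced path $a_1,\dots,a_\ell,b_\ell,\dots,b_1$ on $g=2\ell$ vertices. Choose neighbours $a_0$ of $a_1$ and $b_0$ of $b_1$ outside the path, possibly equal. Fix the points assigned to the vertices outside the path. The edges among these vertices give a factor of modulus at most $1$. The edges from $a_i$ to these vertices, other than $a_1a_0$, give a multiplication operator $A_i$ of norm at most $1$. Put
$$Y_a=UA_{\ell-1}\cdots UA_1\,U(v_{a_0},\cdot),$$
and define $Y_b$ in the same way from the other end. The middle edge shows that the integral over the path is at most $\lambda\|Y_a\|_{L^2}\|Y_b\|_{L^2}$ in absolute value. By the girth assumption $A_1,\dots,A_{\ell-1}$ do not depend on $v_{a_0}$. H\"older's inequality for Schatten norms therefore gives
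$$\int\|Y_a\|_{L^2}^2\,dv_{a_0}=\|UA_{\ell-1}\cdots UA_1U\|_2^2\leq\|U\|_g^{2\ell}=\Delta.$$
The same holds for $Y_b$. By the Cauchy--Schwarz inequality, $|t(H,U)|\leq\lambda\Delta$.

Suppose now that there is no such path. Then a shortest cycle of $H$, which is induced, has length $g$. If $g\geq6$, take a vertex outside this cycle with a neighbour on it. That neighbour is unique, as $g/2+2<g$. The vertex and $g-1$ consecutive vertices of the cycle then form an induced path, a contradiction. So $g=4$. Now $H$ is bipartite, because a shortest odd cycle would contain an induced path on four vertices. It also has diameter two. Hence $H=K_{a,b}$ with $a\geq3$ and $b\geq2$.

Let $\mu_j$ be the eigenvalues of $U$. The square of the operator $U$ has profile $h=\sum_jh_jP_j$, where $h_j=d_j\mu_j^2\geq0$. We have $\sum h_j\leq1$ and $\int h^2\,dm=\sum h_j^2/d_j=\Delta$. With $Y=\int\prod_{i=1}^aU(v_i,v)\,dv$,
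\begin{equation}\label{cube}
|t(K_{a,b},U)|=|\mathbb EY^b|\leq\mathbb EY^2=\int h^a\,dm\leq\int|h|^3\,dm.
\end{equation}
Choose $0<\epsilon\leq1/20$ so small that $\epsilon^2<\gamma_1$ and $2\binom{n-1+\lfloor10\epsilon n\rfloor}{n-1}\leq\ee^{\gamma_1n}$ for large $n$. Put $\vartheta=\ee^{-\epsilon^2n/100}$. Suppose that $|z|<1$ and $|h(z)|>2\vartheta$. Let $s=\sqrt{1-z^2}$ and $L=\lfloor\epsilon n/s\rfloor$. By lemma \ref{geg}, $\sum_{j\leq L}h_j\geq\vartheta$. So by the Cauchy--Schwarz inequality
$$\vartheta^2\leq\Delta\sum_{j\leq L}d_j\leq2\Delta\binom{n-1+L}{n-1}.$$
As $\Delta\leq\ee^{-2\gamma_1n}$, this forces $s<1/10$. The binomial coefficient is at most $(\ee(1+2\epsilon/s))^{n-1}$, so
$$s^{n-1}\leq2\Delta\vartheta^{-2}(\ee/5)^{n-1}.$$
The formula for the density of $m$ gives $m(\sqrt{1-z^2}\leq s)\leq s^{n-1}$ for $s\leq1/10$. Hence the right side of the last display also bounds $m(|h|>2\vartheta)$. Since $|h|\leq1$,
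$$\int|h|^3\,dm\leq\bigl(2\vartheta+2\vartheta^{-2}(\ee/5)^{n-1}\bigr)\Delta\leq3\vartheta\Delta.$$
Together with (\ref{cube}), this proves the lemma.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm2}]
With $U=W-p$ we have
\begin{equation}\label{expand}
t(G,W)=\sum_{H\subseteq E}p^{|E|-|H|}t(H,U).
\end{equation}
Suppose that $g$ is odd, and take $w(z)=(1-\epsilon z)/2$, so that $p=1/2$. Nonempty forests contribute zero to (\ref{expand}). For fixed $n$ and $\epsilon\to0^+$ we get $T=1-|\mathcal C|n^{1-g}\epsilon^g+O(\epsilon^{g+1})<1$. So (i) fails.

Let $g$ be even. Suppose that $T\leq1$ and $p\geq\ee^{-c_2n}$, where $c_2\leq\eta^2/4$ will be chosen below. By lemma \ref{tails} and proposition \ref{main}, the eigenvalues of $U$ satisfy $|\mu_j|\leq2\ee^{-\gamma n}$ for $j\leq n$. For $j>n$ we have $\mu_j^2\leq1/d_j\leq1/d_n\leq2^{-n}$. So lemma \ref{signed} applies, with $\gamma_1$ and $\gamma_2$ independent of $c_2$. By (\ref{expand}),
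$$t(G,W)\geq p^{|E|}+\bigl(p^{|E|}-2^{|E|}\ee^{-\gamma_2n}\bigr)t(C_g,U).$$
Fix $c_2<\gamma_2/|E|$. For large $n$ the bracket is positive. Thus $t(C_g,U)=0$, which means that $U=0$ almost everywhere and $T=1$. Finally, for large $C$ the condition $n\geq C\ln(2/p)$ implies both that $n$ is large and that $p\geq\ee^{-c_2n}$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm1}]
Suppose that $T<1$. By lemma \ref{tails}, (\ref{tail}) holds and proposition \ref{main} applies. It gives $T\geq1-\ee^{-\gamma n}$, which is the first assertion. It also excludes (c) for small $c$, because the eigenvalues of $W$ are $p\int P_j\,d\nu$. By the preceding proof $p<\ee^{-c_2n}$, which excludes (a).

To exclude (b), let $w=1_A$, where $A$ is a union of $q$ intervals. Fix $0<a\leq1/2$ with $a^2\leq c_2/2$. The density of $m$ is at least $\ee^{-c_2n/2}$ on $[-a,a]$, so $A\cap[-a,a]$ has length at most $\ee^{-c_2n/2}$. Choose a point $z_i$ in each of its at most $q$ components, and let $h(z)=\prod_i(z-z_i)^2$. Then $|h|\leq4^q$ on $\Omega$, and $h\leq4^q\ee^{-c_2n}$ on $A\cap[-a,a]$. By (\ref{tail}) and (\ref{poly}),
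$$\int h\,dm\leq4^q\bigl(\ee^{-c_2n}+\nu(|z|>a)+\ee^{-\gamma n}\bigr)\leq4^q\ee^{-c_3n}$$
for some $c_3=c_3(G)>0$. Fix $0<b\leq1/2$ with $b^2\leq c_3/2$. The average of $\ln|z-z_i|$ over $[-b,b]$ is at least $\ln(b/\ee)$. By Jensen's inequality,
$$\int h\,dm\geq2b\,\ee^{-c_3n/2}(b/\ee)^{2q}.$$
The two bounds force $q>cn$ if $c$ is small enough.

Finally, fix a profile $w$. If $\int_{-a}^aw\,dz>0$, then $p\geq\ee^{-c_2n}$ for large $n$. Otherwise $\nu(|z|\geq a)=1$, which contradicts (\ref{tail}) for large $n$. In both cases $T\geq1$ for all large $n$.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor}]
Apply theorem \ref{thm1}(b) to $A=[x-\epsilon,x+\epsilon]$ and let $\epsilon\to0$ with $n$ fixed. By continuity $\rho_E(x,\dots,x)\geq1$. By (\ref{rho}) this is the stated inequality.
\end{proof}

\end{document}
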